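\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dt}{\Delta t}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\pre}{\operatorname{pre}}

\begin{document}
\title{Final-time data assimilation over arbitrarily long horizons with quantized local reduced-order models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Final-time data assimilation over arbitrarily long horizons}
\institute{}
\maketitle

\begin{abstract}
We present a variational method, built on quantized local reduced-order models, that reconstructs the past of a chaotic trajectory from one measurement at the final time. It needs no initial guess and takes one direct--adjoint sweep per reconstructed time step. For the Kuramoto-Sivashinsky equation, we prove that it reconstructs every trajectory on the attractor over a horizon proportional to $\log(1/\eta)$, where $\eta$ bounds the noise and the truncation error. Any horizon can therefore be reached, whereas the existing adjoint method for these models was demonstrated up to 0.25 Lyapunov times. The number of clusters is independent of the horizon, and finitely many measured Fourier modes suffice. With a subexponential number of clusters, the method attains the optimal exponent of noise amplification on almost every trajectory. For positive entropy, no method has a horizon of larger order.
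\keywords{Reduced-order modelling \and Adjoint methods \and Data assimilation \and Spatiotemporal chaos.}
\end{abstract}

\section{Introduction}
The long-time solutions of many dissipative partial differential equations lie on an attractor whose dimension is far below that of the discretization. Quantized local reduced-order models (ql-ROMs)~\cite{CM} exploit this by dividing the attractor into clusters and giving each cluster its own low-dimensional basis.

Ozan, Colanera and Magri~\cite{OCM} derived an adjoint for ql-ROMs, assuming that the switching times between clusters are insensitive to the initial condition. With steepest descent, they numerically recovered a Kuramoto-Sivashinsky (KS) trajectory of 0.25 Lyapunov times from its full final state. Other recent work on variational assimilation in chaos treats observability~\cite{FPG}, preconditioning~\cite{KYW}, long windows~\cite{HWHF} and the convergence of Newton-type iterations~\cite{dL,AD}, with data distributed in time. With data at the final time only, the problem is a backward parabolic one. It has been approached by regularization~\cite{GP} and by learned inference~\cite{BZK}. On the KS attractor it is Lipschitz stable because there is an inertial manifold~\cite{FNST}, which can be computed by Lyapunov--Perron iteration~\cite{JRT}. The amplification rate guaranteed by that theory is tied to a gap in the Fourier spectrum.

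In this paper, we give a ql-ROM algorithm for the final-time problem and prove three results for the KS equation.
\begin{enumerate}
\item Every trajectory on the attractor is reconstructed over any prescribed horizon $T$, once the noise and the truncation error are below $ce^{-\sigma_0T}$. The constants and the number of clusters depend neither on $T$ nor on the spatial resolution (Theorem~\ref{th:ks}).
\item On almost every trajectory, $\sigma_0$ can be replaced by any rate above an intrinsic backward exponent $\kappa_\mu$. No estimator has a smaller exponent (Theorem~\ref{th:sharp}).
\item If the entropy is positive, a horizon logarithmic in the noise is the longest possible (Proposition~\ref{pr:entropy}).
\end{enumerate}
No assumption is made on the switching times. All results are analytical.

Several ingredients are known: weak-constraint assimilation~\cite{Tre}, growing windows~\cite{PVT}, Carleman weights in iterative inversion~\cite{BBE,NN}, space--time least-squares reduction~\cite{CC}, overlapping local bases~\cite{AZF}, tabulated Jacobians~\cite{RW} and analogue prediction~\cite{Lg}. The new element is a feedback between the weighted problem and the quantization. The former corrects the current state enough for the latter to select the next cluster in the past, and this closes an induction that does not degrade with the horizon.

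Section~\ref{sec:method} describes the algorithm and proves a general error bound. Section~\ref{sec:ks} applies it to the KS equation and establishes optimality. Conclusions are drawn in Section~\ref{sec:concl}.

\section{Methodology}\label{sec:method}
The method has three components: a ql-ROM that remembers a short past for each cluster, a weighted least-squares problem with a tabulated adjoint, and a window that grows backward from the measurement.

\subsection{Quantized local models with overlap and memory}
Let $\Phi:\mathbb{R}^N\to\mathbb{R}^N$ be the twice continuously differentiable map that advances the full-order model by $\dt$. Let $\cA$ be a compact set with more than one point, on which $\Phi$ is a bijection. On the ball $\mathcal B$ of radius $1+\max_{z\in\cA}\|z\|$ about the origin, let $C_1$ bound $\|D\Phi\|$ and let $C_2\ge1$ be a Lipschitz constant of $D\Phi$.

\emph{Time indices run backward.} For $z\in\cA$ we write $z_m=\Phi^{-m}(z)$. The unknown trajectory is $u_0,u_1,\dots$, where $u_0\in\cA$ is the state at the measurement time. The datum $y$ satisfies
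\begin{equation}
\|y-Hu_0\|\le\delta,\qquad \|H\|\le1 .
\end{equation}

The ql-ROM has centroids $c_1,\dots,c_K$ and matrices $V_k$ with at most $r$ orthonormal columns. These define the charts $\cV_k=c_k+\operatorname{ran}V_k$. We describe the model by the following quantities.
\begin{itemize}
\item \emph{Cluster radius $h$.} Each point of $\cA$ is within $h$ of its nearest centroid.
\item \emph{Memory $\ell$.} Each cluster $k$ contains a training snapshot $z^k\in\cA$ with $\ell$ known predecessors. For $0\le i\le\ell$, we store the label $\pre(k,i)$ of the centroid nearest to $z^k_i$.
\item \emph{Overlap radius $R$ and tolerance $\varepsilon$.} Each $z\in\cA$ with $\|z-c_k\|\le R$ is within $\varepsilon$ of $\cV_k$.
\end{itemize}
On chart $k$, the step $\Phi$ may be replaced by a surrogate $\Psi_k$ with error at most $\varepsilon$ near $c_k$. The choice $\Psi_k=\Phi$ is allowed. The bases may come from proper orthogonal decomposition (POD) or from any other construction.

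\subsection{Weighted adjoint of the ql-ROM}
Fix $\sigma>0$ and let $\theta=e^{-\sigma\dt}$. For $w=(w_0,\dots,w_n)$, put $\|w\|_\theta^2=\sum_{m=0}^n\theta^{2m}\|w_m\|^2$. Given labels $k_0,\dots,k_n$, the unknowns are the states $v_m\in\cV_{k_m}$. The objective is $\|\cR_n(v)\|^2$, with the Euclidean norm of
\begin{equation}
\cR_n(v)=\Big(Hv_0-y,\ \big(\theta^m[v_{m-1}-\Psi_{k_m}(v_m)]\big)_{m=1}^n,\ \theta^n(v_n-c_{k_n})\Big).
\end{equation}
The last term uses the centroid as a background for the earliest state. Freezing the Jacobians at the centroids gives the linear operator
\begin{equation}\label{eq:L}
\cL_nw=\Big(Hw_0,\ \big(\theta^m[w_{m-1}-D\Phi(c_{k_m})w_m]\big)_{m=1}^n,\ \theta^nw_n\Big).
\end{equation}
One \emph{sweep} is the Gauss--Newton update
\begin{equation}\label{eq:sweep}
v\leftarrow v-\operatorname*{arg\,min}_{w\in W_n}\|\cL_nw-\cR_n(v)\|,\qquad W_n=\prod_{m=0}^n\operatorname{ran}V_{k_m}.
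\end{equation}

Let $J_k=D\Phi(c_k)V_k$ and $\rho_m=v_{m-1}-\Psi_{k_m}(v_m)$, and write $w_m=V_{k_m}b_m$. For $0<m<n$, the normal equations of \eqref{eq:sweep} are
\begin{multline}\label{eq:normal}
-J_{k_m}^\top V_{k_{m-1}}b_{m-1}+\big(J_{k_m}^\top J_{k_m}+\theta^2I\big)b_m-\theta^2V_{k_m}^\top J_{k_{m+1}}b_{m+1}\\
=\theta^2V_{k_m}^\top\rho_{m+1}-J_{k_m}^\top\rho_m .
\end{multline}
The system is block tridiagonal, so it is solved by one pass in each time direction. The tabulated blocks $J_i^\top V_j=V_i^\top D\Phi(c_i)^\top V_j$ combine an adjoint step with the change of basis $V_i^\top V_j$ used in~\cite{OCM}. The labels are not differentiated, so switching times do not enter.

\subsection{Variational data assimilation on a backward-growing window}
Choose $M\ge\ell\ge1$. For $n=0,1,\dots,M$, the algorithm performs three steps.
\begin{enumerate}
\item If $n\le\ell$, set $y'=y$ and $i=n$. Otherwise, set $y'=Hv_{n-\ell}$ and $i=\ell$.
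\item Find $k$ minimizing $\|y'-Hc_k\|$. Set $k_n=\pre(k,i)$ and append $v_n=c_{k_n}$.
\item Apply one sweep \eqref{eq:sweep} to $(v_0,\dots,v_n)$.
\end{enumerate}
This takes $M(M+1)/2$ evaluations of the surrogates. Only the last two diagonal blocks of the normal matrix are new or modified at each stage. Hence, once $y$ has been projected on the charts, the remaining work is $O(M^2r^2+Mr^3+MKr)$. If the $\Psi_k$ are polynomials in the reduced coordinates, their projections in \eqref{eq:normal} can be tabulated too, and the cost of the sweeps does not involve $N$.

Let $\cL_n^\circ$ be the operator \eqref{eq:L} with $D\Phi(u_m)$ in place of $D\Phi(c_{k_m})$. The analysis uses constants $\beta,\Lambda\ge1$ such that
\begin{align}
\|w\|_\theta&\le\beta\|\cL^\circ_nw\| &&\text{for all } w \text{ and } 0\le n\le M,\label{eq:S}\\
\|z_i-u_{j+i}\|&\le\Lambda\|H(z-u_j)\| &&\text{for } z\in\cA,\ 0\le i\le\ell,\ 0\le j\le M.\label{eq:Lam}
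\end{align}
These are properties of the full-order dynamics. They are proved for the KS equation in Section~\ref{sec:ks}. Put $C_*=(3+C_1)/\sqrt{1-\theta^2}$.

\begin{theorem}\label{th:general}
Assume \eqref{eq:S}, \eqref{eq:Lam} and
\begin{equation}\label{eq:cond}
45\beta\Lambda\theta^{\ell-1}\le1,\qquad 5\Lambda h\le R\le\frac{\theta^2}{45\beta^2C_2},\qquad \delta+C_*\varepsilon\le\theta^MR .
\end{equation}
The accuracy of $\Psi_k$ is required on $\cV_k$ within distance $10\beta R/\theta$ of $c_k$. Then every sweep is well defined, and $\|c_{k_m}-u_m\|\le R$ for all $m\le M$. If $\hat u_m$ is the orthogonal projection of $u_m$ on $\cV_{k_m}$, the output satisfies
\begin{equation}\label{eq:out}
\|\cL_M^\circ(v-\hat u)\|\le8\theta^MR,\qquad \|v_m-u_m\|\le9\beta\theta^{M-m}R\quad(0\le m\le M).
\end{equation}
\end{theorem}

\begin{proof}
Since $h$ is only an upper bound, we may take $h=R/(5\Lambda)$. Write $e=v-\hat u$. We show by induction that, after stage $n$,
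\begin{equation}\label{eq:ind}
\|c_{k_m}-u_m\|\le R\quad(m\le n),\qquad \|\cL_n^\circ e\|\le8\theta^nR .
\end{equation}
The first bound gives $\|\hat u_m-u_m\|\le\varepsilon$ and $\|\hat u_m-c_{k_m}\|\le R$. The second gives $\|e\|_\theta\le8\beta\theta^nR$, by \eqref{eq:S}. As $\varepsilon\le\theta^MR$, the case $n=M$ yields \eqref{eq:out}.

\emph{The new label.} At stage $n$, let $j=n-i$. If $n\le\ell$, then $j=0$ and $\|y'-Hu_0\|\le\delta\le\theta^{\ell-1}R$. If $n>\ell$, then \eqref{eq:ind} for stage $n-1$ gives $\|v_j-u_j\|\le8\beta\theta^{\ell-1}R+\varepsilon$. In both cases,
\[
\|y'-Hu_j\|\le9\beta\theta^{\ell-1}R\le h .
\]
Some centroid is within $h$ of $u_j$, so the selected index $k$ has $\|y'-Hc_k\|\le2h$. Since $\|z^k-c_k\|\le h$, we get $\|H(z^k-u_j)\|\le4h$. By \eqref{eq:Lam}, $\|z^k_i-u_n\|\le4\Lambda h$. Therefore $\|c_{k_n}-u_n\|\le h+4\Lambda h\le R$.

\emph{The error before the sweep.} The appended state has $\|e_n\|\le R$. Thus
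\[
\|e\|_\theta\le8\beta\theta^{n-1}R+\theta^nR\le9\beta\theta^{n-1}R ,
\]
which also holds for $n=0$. In particular, $\|e_m\|\le9\beta R/\theta$ for $m\le n$. The segment from $\hat u_m$ to $v_m$ is then within $10\beta R/\theta$ of $c_{k_m}$. It lies in $\mathcal B$, because $11\beta R/\theta<1$.

We decompose $\cR_n(v)=\cL_ne+g+g'$. The first and last components of $g$ are $H\hat u_0-y$ and $\theta^n(\hat u_n-c_{k_n})$, and those of $g'$ vanish. The middle components are
\begin{align*}
g_m&=\theta^m\big[\hat u_{m-1}-\Phi(\hat u_m)+\Phi(v_m)-\Psi_{k_m}(v_m)\big],\\
g'_m&=-\theta^m\big[\Phi(v_m)-\Phi(\hat u_m)-D\Phi(c_{k_m})e_m\big].
\end{align*}
Since $u_{m-1}=\Phi(u_m)$, we have $\|g_m\|\le\theta^m(2+C_1)\varepsilon$. Using this, the Lipschitz bound on $D\Phi$ and \eqref{eq:cond}, we find
\[
\|g\|\le\delta+C_*\varepsilon+\theta^nR\le2\theta^nR,\qquad
\|g'\|\le C_2\,\frac{10\beta R}{\theta}\,9\beta\theta^{n-1}R\le2\theta^nR .
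\]

\emph{The sweep.} For every $w$,
\[
\|(\cL_n-\cL_n^\circ)w\|\le C_2R\|w\|_\theta\le\beta C_2R\|\cL_n^\circ w\|\le\tfrac12\|\cL_n^\circ w\| .
\]
Hence $\|\cL_n^\circ w\|\le2\|\cL_nw\|$. In particular $\cL_n$ is injective, and \eqref{eq:sweep} has a unique minimizer. Let $\Pi$ be the orthogonal projector on $\cL_nW_n$. Because $e\in W_n$, the updated error $e'$ satisfies
\[
\cL_ne'=\cL_ne-\Pi\cR_n(v)=-\Pi(g+g').
\]
Thus $\|\cL_n^\circ e'\|\le2\|g+g'\|\le8\theta^nR$, which completes the induction.\qed
\end{proof}

The proof uses stability only through \eqref{eq:S}, which holds on every subspace. This is why the bound does not depend on the ranks, on the angles between the bases or on the number of switches.

\section{Application to spatio-temporal chaos}\label{sec:ks}
We consider the Fourier--Galerkin discretization of the $L$-periodic KS equation,
\begin{equation}\label{eq:ks}
u_t+u_{xxxx}+u_{xx}+P_N(uu_x)=0 .
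\end{equation}
Here $P_N$ projects on the real trigonometric polynomials with zero mean and degree at most $N/2$, and $\|\cdot\|$ is the $L^2(0,L)$ norm. The map $\Phi$ is the time-$\dt$ flow of \eqref{eq:ks}. The set $\cA$ is any compact set that is invariant under the flow, such as the chaotic attractor, and $U$ bounds $|u(x)|$ on $\cA$.

Let $d=\pi/L$. Choose an integer $q\ge1$ such that $\xi=(2q+1)d$ satisfies
\begin{equation}\label{eq:gap}
\xi>1,\qquad \gamma:=(\xi^2-1)\,d\,(2\xi-d)-\tfrac12U\xi>0 .
\end{equation}
Every large $q$ qualifies, and we fix the smallest one. Set
\[
\sigma_0=\xi^4-\xi^2,\qquad \kappa_0=\sigma_0-\gamma/2 .
\]
Since $d(2\xi-d)\le\xi^2$, we have $\gamma\le\sigma_0$, so $\kappa_0>0$. Let $P$ project on the Fourier modes with index $|j|\le q$. We assume that
\begin{equation}
\|Pw\|\le\|Hw\|\le\|w\| .
\end{equation}
This covers the full-state measurement $H=I$ of~\cite{OCM}. It also covers $H=P$, for which the datum consists of at most $2q$ numbers, whatever $N$ is.

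\subsection{Reconstruction of every trajectory}
Tangent vectors along $\cA$, and differences of two solutions in $\cA$, obey
\begin{equation}\label{eq:lin}
w_t+w_{xxxx}+w_{xx}+P_N(bw)_x=0,\qquad |b|\le U .
\end{equation}
The coefficient $b$ is the solution in the first case and the average of the two solutions in the second. The next lemma is an inhomogeneous form of the cone argument from inertial manifold theory~\cite{FNST,Zel}.

\begin{lemma}\label{le:cone}
There is $\beta_0=\beta_0(L,U,\dt)\ge1$ with the following property. Let $\sigma\in[\kappa_0,\sigma_0]$ and $\theta=e^{-\sigma\dt}$, and let $G_1,\dots,G_n$ be time-$\dt$ propagators of equations of the form \eqref{eq:lin}. Then, for all $w_0,\dots,w_n$,
\begin{equation}\label{eq:carl}
\|w\|_\theta^2\le\beta_0^2\Big(\|Hw_0\|^2+\sum_{m=1}^n\theta^{2m}\|w_{m-1}-G_mw_m\|^2+\theta^{2n}\|w_n\|^2\Big).
\end{equation}
Moreover, for all $z,u\in\cA$ and $m\ge0$,
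\begin{equation}\label{eq:back}
\|z_m-u_m\|\le\beta_0e^{\kappa_0m\dt}\|H(z-u)\| .
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi_j=2jd$ and $\lambda_j=\xi_j^4-\xi_j^2$. The difference
\[
\lambda_j-\sigma_0=(\xi_j^2-\xi^2)(\xi_j^2+\xi^2-1)
\]
is negative for $|j|\le q$ and positive otherwise. Also $|\xi_j^2-\xi^2|\ge d(2\xi-d)$ and $\xi_j^2+\xi^2-1\ge(\xi^2-1)(1+\xi_j^2/\xi^2)$. Therefore
\[
|\lambda_j-\sigma_0|\ge(\gamma+\tfrac12U\xi)(1+\xi_j^2/\xi^2).
\]
Define $\Gamma(w)=\|(I-P)w\|^2-\|Pw\|^2$. Let $w(t)$ solve \eqref{eq:lin}, with orthonormal Fourier coefficients $\hat w_j$. Testing with $(I-2P)w$ gives
\[
\tfrac12\dot\Gamma+\sigma_0\Gamma\le-\sum_j|\lambda_j-\sigma_0|\,|\hat w_j|^2+U\|w\|\|w_x\|\le-\gamma\|w\|^2 ,
\]
where we used $U\|w\|\|w_x\|\le\frac12U\xi(\|w\|^2+\|w_x\|^2/\xi^2)$. Since $|\Gamma(w)|\le\|w\|^2$, it follows that $\dot\Gamma+2\sigma\Gamma\le-\gamma\|w\|^2$ for $\sigma\in[\kappa_0,\sigma_0]$.

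Testing with $w$, and using $\|w_x\|^2\le\|w\|\|w_{xx}\|$, gives $\frac12\frac{d}{dt}\|w\|^2\le\omega\|w\|^2$ with $\omega=1+U^2/4$. Hence $\|w(t)\|\ge e^{-\omega(\dt-t)}\|w(\dt)\|$ on $[0,\dt]$. Integrating the inequality for $\Gamma$ over one step, we find that $B_m=\theta^{-1}G_m$ satisfies
\[
\Gamma(B_mx)\le\Gamma(x)-\chi\|B_mx\|^2,\qquad \chi=\gamma\,\frac{1-e^{-2(\sigma_0+\omega)\dt}}{2(\sigma_0+\omega)}\le\frac12 .
\]

Put $x_m=\theta^mw_m$ and $f_m=\theta^{m-1}(w_{m-1}-G_mw_m)$, so that $x_{m-1}=B_mx_m+f_m$. By Young's inequality and $\|B_mx_m\|^2\ge\frac12\|x_{m-1}\|^2-\|f_m\|^2$,
\begin{align*}
\Gamma(x_{m-1})&\le\Gamma(x_m)-\frac\chi2\|B_mx_m\|^2+\Big(1+\frac2\chi\Big)\|f_m\|^2\\
&\le\Gamma(x_m)-\frac\chi4\|x_{m-1}\|^2+\frac3\chi\|f_m\|^2 .
\end{align*}
We sum over $m$ and use $\Gamma(x_n)\le\|x_n\|^2$ and $-\Gamma(x_0)\le\|Hx_0\|^2$. This gives
\[
\frac\chi4\sum_{m=0}^n\|x_m\|^2\le\|Hx_0\|^2+\frac3\chi\sum_{m=1}^n\|f_m\|^2+\Big(1+\frac\chi4\Big)\|x_n\|^2 ,
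\]
so \eqref{eq:carl} holds with $\beta_0=4e^{\sigma_0\dt}/\chi$.

Finally, apply \eqref{eq:carl} to $w_m=z_m-u_m$ with $\sigma=\kappa_0$. The sum on the right vanishes. The last term tends to zero as $n\to\infty$, because $\cA$ is bounded. This proves \eqref{eq:back}.\qed
\end{proof}

\begin{theorem}\label{th:ks}
There are positive constants $\ell,R,h_0,\eta_0,C$, depending only on $L$, $U$ and $\dt$, such that the following holds. Let the ql-ROM have memory $\ell$, overlap radius $R$ and cluster radius $h\le h_0$. Let $\eta>0$ satisfy $\delta+C_*\varepsilon\le\eta\le\eta_0$. Run the algorithm with $\sigma=\sigma_0$ and
\[
M=\Big\lfloor\frac{\log(R/\eta)}{\sigma_0\dt}\Big\rfloor .
\]
Then, for every $u_0\in\cA$,
\begin{equation}\label{eq:main}
\|v_m-u_m\|\le Ce^{\sigma_0m\dt}\,\eta\qquad(0\le m\le M).
\end{equation}
\end{theorem}

\begin{proof}
We first bound $C_1$ and $C_2$ independently of $N$. Solutions of \eqref{eq:ks} satisfy $\|u(t)\|\le e^{t/4}\|u(0)\|$, and the radius of $\mathcal B$ is at most $1+U\sqrt L$. The first and second variations of the flow solve
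\[
\zeta_t+\zeta_{xxxx}+\zeta_{xx}+P_N(u\zeta+\varphi)_x=0 .
\]
For the first variation, $\varphi=0$. For the second, $\zeta(0)=0$ and $\varphi=ww'$ is a product of two first variations. Since $\|\zeta_x\|_\infty\le\sqrt L\|\zeta_{xx}\|$,
\[
\tfrac12\tfrac{d}{dt}\|\zeta\|^2+\|\zeta_{xx}\|^2\le\Big(\|\zeta\|+\sqrt L\,\|u\|\|\zeta\|+\sqrt L\,\|\varphi\|_{L^1}\Big)\|\zeta_{xx}\| .
\]
The inequalities of Young and Gronwall, with $\|ww'\|_{L^1}\le\|w\|\|w'\|$, give the required bounds.

By Lemma~\ref{le:cone}, \eqref{eq:S} and \eqref{eq:Lam} hold for every $M$ with $\beta=\beta_0$ and $\Lambda=\beta_0e^{\kappa_0\ell\dt}$. Then
\[
45\beta\Lambda\theta^{\ell-1}=45\beta_0^2e^{\sigma_0\dt}e^{-\gamma\ell\dt/2},
\]
and we fix $\ell$ so that this is at most one. Set $R=\theta^2/(45\beta_0^2C_2)$, $h_0=R/(5\Lambda)$ and $\eta_0=\theta^\ell R$. Then $M\ge\ell$ and $\eta\le\theta^MR<\eta/\theta$. Theorem~\ref{th:general} gives \eqref{eq:main} with $C=9\beta_0/\theta$.\qed
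\end{proof}

In particular, let $T>0$ and $\rho\in(0,1]$, and take $\eta=c\rho e^{-\sigma_0T}$ with $c=\min(\eta_0,1/C)$. Then $M\dt\ge T$, and the last $T$ time units are recovered with error at most $\rho$. For exact data, as in~\cite{OCM}, it is enough to increase the accuracy of the local models.

Models of moderate size meet the hypotheses. By \eqref{eq:back} with $m=0$ and $H=P$, a maximal $h$-separated subset of $\cA$ has $O(h^{-2q})$ points, and these can serve as centroids. Thus $K$ can be chosen independently of $T$, $\eta$ and $N$.

Ranks $r=O(\log(1/\varepsilon))$ suffice, by the argument of Foias and Temam~\cite{FT}. Indeed, let $\tilde u=e^{t|\partial_x|}u$. The bound $e^{t|\xi_j|}\le e^{t|\xi_i|}e^{t|\xi_{j-i}|}$ yields
\[
\tfrac12\tfrac{d}{dt}\|\tilde u\|^2\le\sum_j\big(|\xi_j|+\xi_j^2-\xi_j^4\big)|\hat{\tilde u}_j|^2+\tfrac12\sqrt L\,\|\tilde u\|^2\|\tilde u_{xx}\|\le2\|\tilde u\|^2+\tfrac L8\|\tilde u\|^4 .
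\]
By invariance, $\|e^{t_*|\partial_x|}z\|$ is bounded on $\cA$, with $t_*>0$ and the bound depending only on $L$ and $U$. For centroids in the convex hull of $\cA$, even the first $r$ Fourier modes therefore give $\varepsilon=O(e^{-\pi t_*r/L})$. A horizon $T$ at fixed accuracy requires only $r=O(1+T)$.

\subsection{Optimal amplification of the noise}
The rate $\sigma_0$ comes from a worst-case estimate. We now replace it with the intrinsic rate, for fixed $N$. For $u\in\cA$, define
\[
\Lip_m(u)=\sup_{z\in\cA\setminus\{u\}}\frac{\|z_m-u_m\|}{\|z-u\|}.
\]
This function is lower semicontinuous, and $\Lip_{m+i}(u)\le\Lip_m(u)\Lip_i(u_m)$. It is at most $\beta_0e^{\kappa_0m\dt}$ by \eqref{eq:back}. It is at least $1/2$, because some $z_m$ is at distance at least $\frac12\operatorname{diam}\cA$ from $u_m$. Let $\mu$ be any ergodic $\Phi$-invariant probability measure on $\cA$. By Kingman's subadditive theorem~\cite{Wal}, the limit
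\begin{equation}
\kappa_\mu=\lim_{m\to\infty}\frac{\log\Lip_m(u)}{m\dt}\in[0,\kappa_0]
\end{equation}
exists and is constant for $\mu$-almost every $u$. It measures the backward separation of states \emph{on the attractor}.

\begin{theorem}\label{th:sharp}
\textup{(a)} For every $s>0$ there are a rate $\sigma$ and, for each small $\eta>0$, parameters $\ell,R,M$ with
\[
M\dt\ge\frac{\log(1/\eta)}{\kappa_\mu+s}
\]
that have the following property. For $\mu$-almost every $u_0$, there are $C,\eta_0>0$ such that $h\le\eta^s$ and $\delta+C_*\varepsilon\le\eta\le\eta_0$ imply
\begin{equation}\label{eq:sharp}
\|v_m-u_m\|\le Ce^{(\kappa_\mu+s)m\dt}\,\eta\qquad(m\ge0),
\end{equation}
where $v_m:=c_1$ for $m>M$. Moreover, $\max_{m\le M}\|v_m-u_m\|\to0$ as $\eta\to0$.

\textup{(b)} Let $0\le\kappa<\kappa_\mu$. For $\mu$-almost every $u_0$ and any $C,\delta_0>0$, no estimator recovers $z_m$ with error at most $Ce^{\kappa m\dt}\delta$ for all $m\ge0$, all $\delta\le\delta_0$, all $z\in\cA$ with $\|H(z-u_0)\|\le2\delta$, and all data with $\|y-Hz\|\le\delta$. The estimator may depend on $\delta$.
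\end{theorem}

The two parts concern the same notion of error. For $z$ and $y$ as in (b), we have $\|y-Hu_0\|\le3\delta$ and $\|z_m-u_m\|\le2\beta_0\Lip_m(u_0)\delta$. So (a), with $\varepsilon\le\delta$, provides the guarantee described in (b) for $\kappa=\kappa_\mu+s$. It needs $K=O(\eta^{-2qs})$ clusters, with $s$ arbitrarily small.

\begin{proof}
We measure time in units of $\dt$. For (a), choose
\[
\kappa_\mu<\kappa<\sigma<\min(\sigma_0,\kappa_\mu+s)
\]
such that $-\sigma$ is not a Lyapunov exponent of $\mu$. Let $\tau>0$ be small. Below, $C$ may depend on $u_0$ and on these choices, but not on $\eta$, $m$ or $n$.

\emph{Step 1: the constant $\beta$.} Let $B_{m,j}$ be $\theta^{m-j}$ times the linearized propagator from $u_j$ to $u_m$. We use the Oseledets theorem in its tempered form~\cite{BP}. It gives $\alpha>0$, independent of $\tau$, and complementary invariant projectors $\Pi_j^{\rm s},\Pi_j^{\rm f}$ on the Lyapunov spaces at $u_j$ with exponents above and below $-\sigma$. For almost every $u_0$, they satisfy
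\[
\|B_{m,j}\Pi_j^{\rm s}\|\le Ce^{\tau j-\alpha(m-j)}\quad(m\ge j),\qquad
\|B_{m,j}\Pi_j^{\rm f}\|\le Ce^{\tau j-\alpha(j-m)}\quad(m\le j).
\]
We take $\tau<\alpha$. Given $w_0,\dots,w_n$, define $x_m$ and $f_m$ as in Lemma~\ref{le:cone}, with $G_m=D\Phi(u_m)$. Then
\begin{align*}
\Pi_m^{\rm f}x_m&=B_{m,n}\Pi_n^{\rm f}x_n+\sum_{j=m+1}^nB_{m,j-1}\Pi_{j-1}^{\rm f}f_j,\\
\Pi_m^{\rm s}x_m&=B_{m,0}\Pi_0^{\rm s}x_0-\sum_{j=1}^mB_{m,j-1}\Pi_{j-1}^{\rm s}f_j .
\end{align*}
Each of $\|x_n\|$, $\theta\|f_j\|$ and $\|Hx_0\|$ is at most $\|\cL_n^\circ w\|$. Summing geometric series bounds the first line, and the sum in the second line, by $Ce^{\tau m}\|\cL_n^\circ w\|$.

It remains to bound $\Pi_0^{\rm s}x_0$. A vector $\zeta\in\operatorname{ran}\Pi_0^{\rm s}$ grows backward in time at most like $e^{\sigma m}$, and $\sigma<\sigma_0$. Apply \eqref{eq:carl} at rate $\sigma_0$ to its linearized backward orbit, and let the window length tend to infinity. This gives $\|\zeta\|\le\beta_0\|H\zeta\|$. Hence
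\[
\|\Pi_0^{\rm s}x_0\|\le\beta_0\big(\|Hx_0\|+\|\Pi_0^{\rm f}x_0\|\big)\le C\|\cL_n^\circ w\| .
\]
We conclude that
\begin{equation}\label{eq:point}
\|w_m\|\le Ce^{(\sigma+\tau)m}\|\cL_n^\circ w\|\qquad(0\le m\le n).
\end{equation}
In particular, \eqref{eq:S} holds for any $\beta\ge C\sqrt{M+1}\,e^{\tau M}$.

\emph{Step 2: the constant $\Lambda$.} The function $F(u)=\sup_{i\ge0}[\log\Lip_i(u)-\kappa i]$ is nonnegative and finite almost everywhere. We have
\[
\Lip_{i+1}(u)\le\Lip_1(u)\Lip_i(u_1),\qquad \Lip_i(u_1)\le C_1\Lip_{i+1}(u),
\]
so $F(u_1)-F(u)$ is bounded. By Birkhoff's theorem, $F(u_j)/j$ converges almost everywhere. By Poincar\'e recurrence, $F(u_j)$ has a bounded subsequence, so the limit is zero. Thus $\Lip_i(u_j)\le Ce^{\kappa i+\tau j}$. Combining this with \eqref{eq:back} at $m=0$, we see that \eqref{eq:Lam} holds for any $\Lambda\ge Ce^{\kappa\ell+\tau M}$.

\emph{Step 3: the parameters.} Let $T_*=\sigma^{-1}\log(1/\eta)$, and set
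\begin{gather*}
\ell=\Big\lceil\frac{5\tau T_*}{\sigma-\kappa}\Big\rceil,\qquad R=e^{-5\tau T_*},\qquad M=\Big\lfloor\Big(1-\frac{5\tau}{\sigma}\Big)T_*\Big\rfloor,\\
\beta=e^{2\tau T_*},\qquad\Lambda=e^{\kappa\ell+2\tau T_*}.
\end{gather*}
None of these depends on $u_0$. Since $M\le T_*$, Steps 1 and 2 show that $\beta$ and $\Lambda$ are admissible for small $\eta$. We have $\eta\le\theta^MR<\eta/\theta$, and as $\eta\to0$,
\[
\beta\Lambda\theta^{\ell-1}\le e^{\sigma-\tau T_*}\to0,\qquad \beta^2R=e^{-\tau T_*}\to0 .
\]
Furthermore,
\[
\frac R\Lambda\ge e^{-\kappa}\,\eta^{\,(7+5\kappa/(\sigma-\kappa))\tau/\sigma}.
\]
Fix $\tau$ so small that $\sigma+\tau\le\kappa_\mu+s$ and that, for all small $\eta$,
\[
5\Lambda\eta^s\le R,\qquad M\ge\ell,\qquad M\ge\frac{\log(1/\eta)}{\kappa_\mu+s}.
\]
Then \eqref{eq:cond} holds. We insert the first bound of \eqref{eq:out} in \eqref{eq:point} and add $\|\hat u_m-u_m\|\le\eta$. This proves \eqref{eq:sharp} for $m\le M$. For $m>M$ it is immediate, since $e^{(\kappa_\mu+s)m}\eta\ge1$. The second bound of \eqref{eq:out} gives $\max_{m\le M}\|v_m-u_m\|\le9\beta R\to0$.

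\emph{Part (b).} Suppose that such an estimator exists. For $z\ne u_0$, let $\delta=\frac12\|H(z-u_0)\|$, which is positive by \eqref{eq:back}. The datum $y=\frac12H(z+u_0)$ is admissible for both $z$ and $u_0$. If $\delta\le\delta_0$, the triangle inequality gives
\[
\|z_m-u_m\|\le2Ce^{\kappa m}\delta\le Ce^{\kappa m}\|z-u_0\| .
\]
If $\delta>\delta_0$, then $\|z_m-u_m\|/\|z-u_0\|\le\operatorname{diam}\cA/(2\delta_0)$. Hence $\Lip_m(u_0)=O(e^{\kappa m})$, which contradicts $\kappa<\kappa_\mu$.\qed
\end{proof}

\subsection{Limit on the horizon}
Chaos prevents any method from improving on the logarithmic horizon. The proof is a counting argument of the kind used in state estimation with limited data rates~\cite{LM}.

\begin{proposition}\label{pr:entropy}
Let $\cA$ have topological entropy $h_{\rm top}>0$ per unit time and upper box dimension $D$, so that $D\le2q$. Let $0<h'<h_{\rm top}$ and $D'>D$. There is $\rho>0$ such that, for all small $\delta$ and all $M$ with
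\[
M\dt\ge\frac{D'}{h'}\log\frac1\delta ,
\]
every estimator has $\max_{m\le M}\|v_m-u_m\|\ge\rho$ for some $u_0\in\cA$ and some $y$ with $\|y-Hu_0\|\le\delta$.
\end{proposition}

\begin{proof}
By the characterization of entropy through separated sets~\cite{Wal}, there is $\rho>0$ with the following property. For all large $M$, more than $e^{h'M\dt}$ orbit segments $(z_0,\dots,z_M)$ are pairwise $2\rho$-separated in the maximum over $m$. For small $\delta$, the set $\cA$ is covered by at most $\delta^{-D'}\le e^{h'M\dt}$ balls of radius $\delta$. Two of the final states therefore lie in one ball, say with centre $x$. The datum $y=Hx$ is admissible for both segments, and any estimate is at distance at least $\rho$ from one of them.\qed
\end{proof}

The same count shows that a library of stored trajectories needs more than $e^{h'T}$ entries to approximate all pasts of length $T$ with error below $\rho$. The algorithm of Theorem~\ref{th:ks} stores a number of clusters that is independent of $T$ and takes $O(1+T)$ sweeps at fixed accuracy.

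\section{Conclusion}\label{sec:concl}
We have shown that final-time assimilation with ql-ROMs has no fixed limit on its horizon. For the KS equation, a weighted direct--adjoint method reconstructs every trajectory on the attractor from a partial, noisy measurement, without an initial guess and without assumptions on switching times. Its horizon grows like the logarithm of the inverse data error, which is the optimal order under positive entropy. On almost every trajectory it attains the optimal amplification exponent $\kappa_\mu$, which is a rate of backward separation on the attractor.

The guarantees require fine enough clusters, overlapping bases and training snapshots on the attractor. The explicit constants are conservative. For example, $L=20\pi$ and an assumed bound $U=4$ allow $q=46$ in \eqref{eq:gap}, which gives $\sigma_0\approx446$. Theorem~\ref{th:sharp} removes this loss in the exponent, but it is asymptotic and its parameters depend on $\kappa_\mu$. We therefore make no claim about the particular model of~\cite{OCM}, with $K=10$ and $r=30$, or about wall-clock speed-up. Theorem~\ref{th:general} is not specific to the KS equation, and it applies to any system for which \eqref{eq:S} and \eqref{eq:Lam} can be established with constants compatible with \eqref{eq:cond}.

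\end{document}
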